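\documentclass[11pt]{amsart}
\usepackage{lmodern,fullpage,parskip,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\tA}{\widetilde{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Graded Lie algebras\\ and the Deligne--Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without computer calculation, of the theorem of Jakob--Yun and Kamgarpour--Whitbread that determines the unipotent monodromies of isoclinic connections. An identity for long roots reduces the problem, in all types at once, to linear algebra in a single grading of the Lie algebra. As a by-product, each monodromy class that occurs in slope less than one is realised by a connection matrix with only two terms.
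\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple complex algebraic group with Lie algebra $\fg$ and Weyl group $W$. The Deligne--Simpson problem asks which local data are realised by a global $G$-connection. We consider connections on $\bP^1-\{0,\infty\}$ that are \emph{isoclinic}: they are regular singular at $\infty$, and their Levelt--Turrittin form at $0$ is irregular with regular semisimple leading term. Their slopes are the fractions $\nu=d/m>0$, in lowest terms, whose denominator is a regular number of $W$ \cite[Lemma 2.2]{JY}. We order unipotent classes by closure and give a new proof of the following result.

\begin{thm}[{\cite[Theorem 1]{KW}}]\label{t:main}
For each such $\nu$ there is a unique unipotent class $\cC_\nu$ with the following property: a unipotent class $\cC$ is the monodromy of an isoclinic $G$-connection of slope $\nu$ if and only if $\cC\geq\cC_\nu$. The class $\cC_\nu$ is trivial for $\nu\geq1$. For $\nu<1$ and $G$ exceptional, it is given in \S\ref{ss:tableA} and \S\ref{ss:tableB}.
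\end{thm}

The case of $\mathrm{GL}_n$ with $m=n$ is due to Kulkarni, Livesay, Matherne, Nguyen and Sage \cite{KLMNS}. Jakob and Yun \cite{JY} used ideas from non-abelian Hodge theory to obtain criteria in terms of affine Springer fibres and rational Cherednik algebras. With these they settled the classical groups and some exceptional cases. Kamgarpour and Whitbread \cite{KW} completed the exceptional groups. They pass through the irregular Riemann--Hilbert correspondence and the theory of periodic braids to a character sum for a finite group of Lie type, which they evaluate by computer for every slope and every class.

Our proof covers classical and exceptional groups and uses none of these tools. To $m$ we attach a semisimple element $x\in\fg$; see \S\ref{ss:basic}. When $m$ is elliptic, $x$ is the point of the fundamental alcove given by the Kac coordinates of a regular element of order $m$. Write $\fg(s)$ for the $s$-eigenspace of $\ad x$, and identify unipotent classes with nilpotent orbits. Call $a\in\fg(\nu)$ \emph{admissible} if $a+b$ is regular semisimple for some $b\in\fg(\nu-1)$.

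\begin{thm}\label{t:graded}
Let $\nu<1$.
\begin{enumerate}
\item A unipotent class $\cC$ is the monodromy of an isoclinic connection of slope $\nu$ if and only if $\overline\cC$ contains an admissible element.
\item If $\fg(1)=0$, then $\cC_\nu$ exists and is the class of a generic element of $\fg(\nu)$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{t:graded} is case-free. Part (2) applies to all slopes $\nu<1$ in types $A$ and $C$, and to $102$ of the $125$ in exceptional types; there it only remains to read off the name of the class from the list of roots. For orthogonal groups, we show that the admissible classes are totally ordered. In the other $23$ exceptional cases, a dimension estimate and a deformation of the principal nilpotent element give matching bounds, which we check by hand.

The closest earlier method is that of Yun \cite{Yun}. He degenerates a point of an affine Springer fibre to the \emph{skeleton}, the fixed locus of a connected loop torus on the affine Grassmannian. He describes skeleta for classical groups and $G_2$ and asks about the other types. Skeleta are applied to classical groups in \cite{JY}, and the corresponding local problem for arbitrary topologically nilpotent regular semisimple elements of classical type is solved in \cite{WWW}. We use the same degeneration. The new ingredient is Lemma \ref{l:bound}, which controls its limit in every type. That lemma was suggested by the Kac--Peterson construction of the basic representation \cite{KP}, but its proof is a short calculation in $\fg$.

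\subsection{Structure of the text}
In \S\ref{s:pairs}, we replace a connection by its leading term, degenerate that term, and prove Theorem \ref{t:graded}. In \S\ref{s:minimal}, we find the smallest admissible class and deduce Theorem \ref{t:main}. The appendix contains the tables and a worked example.

\section{Homogeneous pairs}\label{s:pairs}

Fix a maximal torus $T$ with Lie algebra $\ft$, root system $\Phi$ and simple roots $\alpha_i$, numbered as in \cite{Bou}. Let $\check\omega_i$ be the fundamental coweights and $\check\rho$ their sum. Let $e=\sum e_i$ be a sum of simple root vectors. We normalise the invariant form on $\fg$ so that long roots have square length $2$.

\subsection{Basic definitions}\label{ss:basic}
Let $t$ be the coordinate on $\bP^1$ and put $z=t^{-1}$, so that the regular singular point is $z=0$. The condition at $t=0$ says that, after adjoining a root of $t$, the connection is formally gauge equivalent to
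\[
\rd+(Az^\nu+\text{lower powers of }z)\,\frac{\rd z}{z},\qquad A\text{ regular semisimple}.
\]

Let $y\in\fg$ be a semisimple element such that $\ad y$ has rational eigenvalues. When $y$ is understood, $\fg(s)$ denotes the $s$-eigenspace of $\ad y$, and $\fg(\leq s)$, $\fg(>s)$ and so on denote the corresponding sums. The eigenspaces of $\theta=\exp(2\pi iy)$ are $\fg_s=\bigoplus_{j\in\bZ}\fg(s+j)$. For a $\theta$-stable subspace $\fh$, put $\fh_s=\fh\cap\fg_s$. We grade $\fg[z,z^{-1}]$ by giving $\fg(s)z^j$ degree $s+j$. Evaluation at $z=1$ identifies the part of degree $s$ with $\fg_s$.

A \emph{homogeneous pair} of slope $\nu\geq0$ consists of such a $y$ and a regular semisimple element
\[
\psi=\psi_0+\psi_1+\cdots,\qquad \psi_j\in\fg(\nu-j).
\]
We call $\psi_0$ its \emph{residue}. The centraliser $\fh$ of $\psi$ is a $\theta$-stable Cartan subalgebra. Since $\psi$ is an eigenvector, $\theta$ acts on $\fh$ as a regular Weyl group element of order $m$. Such elements form a single conjugacy class \cite[\S4]{Spr}.

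Homogeneous pairs exist, with $y=\nu\check\rho$. Indeed, complete $e$ to a principal $\mathfrak{sl}_2$-triple $(e,2\check\rho,f)$. Kostant's isomorphism $e+\fg^f\to\ft/W$ \cite{Ko63} intertwines $c\Ad\check\rho(c)^{-1}$ with scaling by $c$. A regular $e^{2\pi i/m}$-eigenvector of an element of $W$ therefore corresponds to a regular semisimple $\psi\in e+\fg^f$ with components in heights $1,1-m,1-2m,\dots$ only.

We now define $x$. Let $w\in W$ be regular of order $m$, let $\fm$ be the derived algebra of the centraliser of $\ft^w$, and let $M$ be the simply connected group with Lie algebra $\fm$. Then $w$ is an elliptic element of the Weyl group of $M$, so its lifts to $M$ are conjugate to one another and have finite order. Let $x$ be the unique point of the closed fundamental alcove of $M$ such that $\exp(2\pi ix)$ is conjugate to these lifts. Up to $G$-conjugacy, $x$ depends only on $m$.

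\subsection{Leading terms}
The next lemma is essentially one direction of the geometric criterion of \cite{JY}. We derive it directly from a formal normal form.

\begin{lem}\label{l:leading}
If there is an isoclinic connection of slope $\nu$ with unipotent monodromy $\cC$, then there is a homogeneous pair of slope $\nu$ with residue in $\overline\cC$.
\end{lem}

\begin{proof}
Extend the connection over $z=0$ with nilpotent residue. As $G$-bundles on the affine line are trivial, it becomes $\rd+B\,\rd z/z$ with $B\in\fg[z]$ and $B(0)\in\cC$.

Say that a matrix in $\fg(\!(t)\!)$ is \emph{good} if, for some rational $y\in\ft$, all its terms have degree at most $\nu$ and its part of degree $\nu$ is regular semisimple at $z=1$. Every formal isoclinic connection of slope $\nu$ is $G(\!(t)\!)$-gauge equivalent to one with a good matrix \cite[Lemma 2.10]{JY}. Let $P^-\subset G(\!(t)\!)$ be the parahoric subgroup given by the degrees $\leq0$. Gauge transformations in $P^-$ preserve goodness. So do those in $\widetilde N=N_G(T)\,t^{X_*(T)}$, after changing $y$. By the Birkhoff decomposition $G(\!(t)\!)=P^-\widetilde N\,G[z]$, we can therefore make $B$ good using $G[z]$ alone, and this only conjugates $B(0)$.

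The part of $B$ of degree $\nu$ is now $\sum_{j\geq0}\psi_jz^j$ for a homogeneous pair $(y,\psi)$. Its residue is $\lim_{c\to\infty}c^{-\nu}\Ad(c^y)B(0)$, which lies in $\overline\cC$.
\end{proof}

\subsection{A bound on the degrees}

\begin{lem}\label{l:bound}
Let $\fh$ be a $\theta$-stable Cartan subalgebra which is orthogonal to $y$ and contained in $\fg(<1)$. Then $\fg(s)=0$ for $|s|>1$.
\end{lem}

\begin{proof}
Take roots with respect to $\fh$ and regard them as elements of $\fh$. Let $\fl$ be the sum of the long root spaces. We first show that $\fl\subset\fg(\leq1)$.

Choose a basis $h_i\in\fh_{s_i}$ of $\fh$ with $0\leq s_i<1$, and let $h^i\in\fh_{-s_i}$ be the dual basis. By hypothesis, $h_i\in\fg(\leq s_i)$. For $v\in\fl$, put $v_i=[h^i,v]\in\fl$. We claim that
\begin{equation}\label{eq:key}
\sum_i\big([h_i,[v_i,y]]+[v_i,[h_i,y]]\big)\in\fh.
\end{equation}
We may assume that $v$ is a root vector for a long root $\alpha$, so that $\sum h_i\otimes v_i=\alpha\otimes v$. Since $y\perp\fh$, we may replace $y$ by a root vector $u$ for a root $\beta$. The sum is then $(2+2(\alpha,\beta))[v,u]$. If $\alpha+\beta$ is a root, then $(\alpha,\beta)=-1$ because $\alpha$ is long. Otherwise $[v,u]\in\fh$. This proves \eqref{eq:key}.

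For the same root vector $v$, we have
\begin{equation}\label{eq:casimir}
\sum_i[h_i,v_i]=2v,\qquad \sum_i2s_i[h_i,v_i]=(2-\kappa)v,
\end{equation}
where $\kappa$ is the square length of the projection of $\alpha$ to $\fh_0$. The second equality holds because $\fh_s$ and $\fh_{1-s}$ contribute equally to $\sum\alpha(h_i)\alpha(h^i)=2$. The projection of $\alpha$ is an average of roots, so $\kappa\geq0$. By linearity, \eqref{eq:casimir} holds for every $\fh_0$-weight vector in $\fl$.

Let $\sigma$ be minimal with $\fl\subset\fg(\leq\sigma)$, and suppose $\sigma>1$. Choose an $\fh_0$-weight vector $v\in\fl_\sigma$ with non-zero component in $\fg(\sigma)$. Then $v_i\in\fl_{\sigma-s_i}\subset\fg(\leq\sigma-s_i)$, since $\sigma-s_i+1>\sigma$. Hence the sum in \eqref{eq:key} has the same component in $\fg(\sigma)$ as
\[
\sum_i(2s_i-\sigma)[h_i,v_i]=(2-\kappa-2\sigma)v.
\]
This component is non-zero, contrary to $\fh\subset\fg(<1)$. Thus $\fh+\fl\subset\fg(\leq1)$.

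The last step is the observation, familiar from \cite{BK}, that the minimal nilpotent orbit misses $(\fh+\fl)^\perp$. Otherwise their intersection would give a non-empty closed subset of $\bP(\fg)$ stable under the torus $\exp\fh$. It would contain a fixed point, which is impossible because short root vectors are not in the minimal orbit. But if $\fg(<-1)$ were non-zero, it would be orthogonal to $\fh+\fl$ and would contain a lowest root vector for a Cartan subalgebra containing $y$, and such a vector lies in the minimal orbit. Therefore $\fg(<-1)=0$, and dually $\fg(>1)=0$.
\end{proof}

\subsection{Degeneration}

\begin{prop}\label{p:degenerate}
Let $0<\nu<1$. The eigenvalues of $\ad x$ lie in $[-1,1]$. If some homogeneous pair of slope $\nu$ has residue in $\overline\cC$, then $\overline\cC$ contains an admissible element.
\end{prop}

\begin{proof}
Homogeneous pairs exist and have nilpotent residue, so for both claims we may start with a pair $(y,\psi)$ whose residue lies in $\overline\cC$. Assume $y\in\ft$ and put $\gamma=\sum\psi_jz^j$. Let $P\subset G(\!(z)\!)$ be the parahoric subgroup given by the degrees $\geq0$, and $L$ its Levi subgroup of degree $0$. The closure of the $P$-orbit of the base point in $G(\!(z)\!)/G[\![z]\!]$ is a projective variety. Let $Y$ be its closed subset of points $gG[\![z]\!]$ with
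\[
\Ad(g^{-1})\gamma\in\overline\cC+z\fg[\![z]\!].
\]
Then $Y$ contains the base point. It is stable under the exponentials of the elements of degree $\geq0$ that commute with $\gamma$, and under the group $\Gm$ that defines the grading. Together these generate a connected solvable group. By Borel's theorem, this group fixes a point of $Y$.

Each $P$-orbit contains a point $z^\mu$ with $\mu\in X_*(T)$, and $\Gm$ contracts $P$ onto $L$. So the fixed point is represented by some $g\in Lz^\mu$. Replace $\gamma$ by $\Ad(g^{-1})\gamma$ and $y$ by $y+\mu$. We obtain a homogeneous pair with residue in $\overline\cC$ such that every homogeneous element of degree $\geq0$ commuting with $\gamma$ lies in $\fg[z]$. In other words, the centraliser $\fh$ of $\psi$ satisfies
\[
\fh_s\subset\fg(\leq s)\qquad(0\leq s<1).
\]

In particular, the toral subalgebra $\fh_0$ lies in the parabolic subalgebra $\fg_0\cap\fg(\leq0)$ of $\fg_0$. After conjugating $\psi$ by an element of the unipotent radical, which preserves $\psi_0$ and the inclusions above, we have $\fh_0\subset\fg(0)$. Now $y$ and $\fh$ lie in the centraliser of $\fh_0$. The centre of this Levi subalgebra lies in $\fh$ and is fixed by $\theta$, so it equals $\fh_0$. Subtract from $y$ its central component. This does not change the grading of the Levi subalgebra, and it makes $y$ orthogonal to $\fh_0$. As $y\in\fg_0$, it is then orthogonal to all of $\fh$.

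By Lemma \ref{l:bound}, the eigenvalues of $\ad y$ lie in $[-1,1]$. Conjugate so that $\fh=\ft$ and $\theta$ induces $w$. Then $y\in\fm$ is $M$-conjugate to a point of the closed fundamental alcove, and $\exp(2\pi iy)\in M$ lifts $w$. Hence $y$ is conjugate to $x$. Finally, $\psi=\psi_0+\psi_1$, so $\psi_0$ is conjugate to an admissible element.
\end{proof}

\subsection{The Deligne--Simpson problem}\label{ss:DS}
From now on, $\fg$ is graded by $x$ and $0<\nu<1$, unless stated otherwise.

\begin{proof}[Proof of Theorem \ref{t:graded}]
Let $a$ be admissible, with $a+b$ regular semisimple. We begin with a transversality argument of the kind used for Hessenberg varieties in \cite{GKM}:
\begin{equation}\label{eq:onto}
[a,\fg(s)]=\fg(s+\nu)\quad\text{for all }s>0,\text{ and also for }s=0\text{ if }\fg(1)=0.
\end{equation}
By duality, we must show that an element $v\in\fg(-s-\nu)$ commuting with $a$ is zero. We have $[b,v]\in\fg(-s-1)=0$. So $v$ is a nilpotent element of the Cartan subalgebra centralising $a+b$, and $v=0$.

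The condition in (1) is necessary by Lemma \ref{l:leading} and Proposition \ref{p:degenerate}. Conversely, suppose $a\in\overline\cC$. By \eqref{eq:onto}, the action map $G\times\fg(\leq\nu)\to\fg$ is a submersion at $(1,a)$. Hence $\cC$ contains elements $N\in\fg(\leq\nu)$ arbitrarily close to $a$. If $a'$ is the component of such an $N$ in $\fg(\nu)$, then $a'+b$ is still regular semisimple. The connection
\begin{equation}\label{eq:connection}
\nabla=\rd+(N+zb)\,\frac{\rd z}{z}
\end{equation}
has monodromy $\cC$. The gauge transformation $z^x$ turns its matrix into $(a'+b)z^\nu$ plus lower powers of $z$, so $\nabla$ is isoclinic of slope $\nu$.

Admissible elements exist by Proposition \ref{p:degenerate}. If $\fg(1)=0$, then \eqref{eq:onto} shows that they all lie in the open orbit of $Z_G(x)$ on $\fg(\nu)$. This proves (2).
\end{proof}

\section{Minimal classes}\label{s:minimal}

It remains to show that there is a smallest class of admissible elements, and to name it in exceptional types.

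\subsection{Classical groups}

\begin{prop}\label{p:classical}
If $G$ is classical, the classes of admissible elements are totally ordered.
\end{prop}

\begin{proof}
Let $V=\bigoplus V(s)$ be the natural representation, graded by $x$. In type $A$, or if $m$ is odd, $w$ is a product of positive $m$-cycles \cite[\S5]{Spr}. Then $\fm$ is a sum of copies of $\mathfrak{sl}_m$, in each of which $x=\check\rho/m$. So the weights of $x$ on $V$ lie in $(-\frac12,\frac12)$, we have $\fg(1)=0$, and there is only one admissible class.

Now let $m$ be even and $V$ symplectic or orthogonal. Let $\psi=a+b$ be regular semisimple, with kernel $K$ on $V$. Then $\dim K\leq2$ and the non-zero eigenvalues of $\psi$ are simple. Their eigenlines are permuted by $\theta$ in cycles of length $m$, say $k$ of them, and the isometry $\theta^{m/2}$ exchanges the lines with opposite eigenvalues. In the symplectic case, $K=0$ and it follows that $\theta^m=-1$. Thus $\frac12$ is not a weight of $x$, the highest root is less than $1$ on $x$, and again $\fg(1)=0$.

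In the orthogonal case, it follows that each $m^{\text{th}}$ root of unity is an eigenvalue of $\theta$ on $K^\perp$ with multiplicity $k$. On $K$, the eigenvalues of $\theta$ are $\pm1$, and $-1$ occurs at most once. This is clear unless $K$ is a plane on which $\theta$ is a rotation. In that case $x\in\fm\cong\mathfrak{so}(K^\perp)$, so the eigenvalues of $\theta$ on $V$ are those on $K^\perp$ together with $1,1$.

Thus the weights of $x$ lie in $\frac1m\bZ$, and one of them is congruent to $\frac12$ modulo $\bZ$. The two largest have sum at most $1$, so the extreme weights are $\pm\frac12$. On $V(-\frac12)\oplus V(\frac12)$, the operator $\psi^m$ is self-adjoint with simple eigenvalues, so it has no isotropic eigenvector. Hence the isotropic subspace $V(-\frac12)$ meets $K$ trivially and is not stable under $\psi^m$.

Consider $a^i\colon V(s)\to V(s')$, where $s<s'=s+i\nu$ are weights. It equals $\psi^i$ if $s'<\frac12$, and is the projection of $\psi^i$ to $V(\frac12)$ otherwise.
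\begin{itemize}
\item If neither weight is extreme, then $m>2$ and the rank is $k=\lfloor\dim V/m\rfloor$.
\item If only $s$ is extreme, the rank is $\dim V(-\frac12)$. By adjointness, the same holds if only $s'$ is.
\item If both are extreme, then $d=1$, $i=m$, and the rank is positive.
\end{itemize}
So for $d>1$, all admissible elements have the same Jordan type. They form an irreducible set, hence lie in one class. For $d=1$, only the rank of $a^m$ can vary, and $a$ has a Jordan block of odd size $m+1$. Such classes are determined, and ordered, by the ranks of the powers of $a$ \cite[\S\S5.1, 6.2]{CM}.
\end{proof}

\subsection{A lower bound}
The \emph{height} of a nilpotent element $a$ is the largest $n$ with $(\ad a)^n\neq0$. The dimension estimate below is the linear algebra counterpart of the usual bound on the index of rigidity, cf.\ \cite{FG,JY}.

\begin{lem}\label{l:lower}
If $a$ is admissible, then its class has dimension at least
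\[
\delta:=\dim\fg-\nu|\Phi|-\dim\ft^w.
\]
If $d=1$, then $a$ has height at most $2m$, and less than $2m$ if its class has dimension $\delta$.
\end{lem}

\begin{proof}
Let $\psi=a+b$ be regular semisimple with centraliser $\fh$, and let $I=(0,\nu]$. By \eqref{eq:onto}, the centraliser $\fg^a$ satisfies $\dim\fg^a(>0)=\sum_{s\in I}\dim\fg(s)$. Next, consider
\[
\ad\psi\colon\ \fg^a(\leq0)\oplus\fg(-1)\longrightarrow\fg(-1)\oplus\bigoplus_{s\in I}\big(\fg(s-1)\cap\fh^\perp\big).
\]
Since $\fh$ meets $\fg(<0)$ trivially, the kernel lies in $\fh_0$. For the same reason, $\fh_{-s}$ projects injectively to $\fg(1-s)$, so $\fg(s-1)\cap\fh^\perp$ has codimension $\dim\fh_{-s}=\dim\fh_s$ in $\fg(s-1)$. Adding up,
\[
\dim\fg^a\leq\dim\fh_0+\sum_{s\in I}\dim(\fg_s/\fh_s)=\dim\ft^w+\nu|\Phi|.
\]
For the equality, note that $\ad\psi$ is invertible on $\fg/\fh$. So $\dim(\fg_s/\fh_s)$ has periods $1$ and $\nu$, hence period $1/m$, and its sum over $(0,1]$ is $|\Phi|$.

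Let $d=1$. Then $(\ad a)^{2m}$ raises degrees by $2$, so it kills $\fg(>-1)$, and $(\ad a)^{2m+1}=0$. If the class of $a$ has dimension $\delta$, then the map above is onto, so $\fg(-1)\subset[\fg^a,b]$. As $(\ad a)^{2m}$ kills $b$ and commutes with $\ad\fg^a$, it then kills $\fg(-1)$ too.
\end{proof}

\subsection{An upper bound}
Let $G$ be exceptional, with Coxeter number $h$. The centraliser of $e$ has a basis $(p_k)$ indexed by the exponents $k$ of $W$, where $p_k$ is a combination of root vectors of height $k$ \cite{Ko59}.

\emph{If $k$ is prime to $h$, then every root of height $k$ appears in $p_k$.} To see this, take $m=h$, so that $x=\check\rho/h$, $\fg(0)=\ft$ and $\fg(1)=0$. The sum of $e$ and a lowest root vector is regular semisimple \cite{Ko59}. By Galois conjugation, its centraliser contains a regular element $a+b\in\fg_{k/h}$. Then $[e,a]=0$, so $a\in\bC p_k$, and $[\ft,a]=\fg(k/h)$ by \eqref{eq:onto}.

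We write a root $\alpha=\sum c_i\alpha_i$ as $c_1c_2\cdots$. For a set $J$ of nodes, put $\hgt_J(\alpha)=\sum_{j\in J}c_j$ and $e_J=\sum_{j\in J}e_j$.

\begin{lem}\label{l:upper}
The element $e_J$ is the residue of a homogeneous pair of slope $\nu$ in each of the following cases.
\begin{enumerate}
\item For each exponent $k\equiv-1\pmod m$, some root $\alpha$ appearing in $p_k$ has $\hgt_J(\alpha)>(1-\nu)k$.
\item $G=E_8$, $\nu=1/4$ and $J=\{2,3,4,6,7,8\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Grade $\fg$ by $y=\nu\check\rho-\sum_{i\notin J}\check\omega_i$, so that $\alpha(y)=\hgt_J(\alpha)-(1-\nu)\hgt(\alpha)$. Then $\fg_{\pm\nu}$ is spanned by the root vectors of height $\equiv\pm1\pmod m$. By \S\ref{ss:basic}, $\fg_\nu$ contains regular semisimple elements. Put $U=\fg_\nu\cap\fg(<0)$. Its annihilator in $\fg_{-\nu}$ is $Z=\fg_{-\nu}\cap\fg(<0)$.

It suffices to find $e'\in e_J+U$ such that $\ad e'$ is injective on $Z$. Indeed, then $[\fg_0,e']+U=\fg_\nu$. So the conjugates of $e_J+U$ under $Z_G(\theta)$ are dense in $\fg_\nu$, and $e_J+U$ contains a regular semisimple element. In case (1), no $p_k$ lies in $Z$, and we take $e'=e$.

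In case (2), the roots $01111111$, $01122221$ and $\beta=12343321$ take the value $3/4$ on $y$. So $p_7,p_{11},p_{19}\notin Z$, and the kernel of $\ad e$ on $Z$ is $\bC p_{23}$. Let $u\in U$ be a root vector for $-\beta$. We may take $e'=e+\epsilon u$ with $\epsilon\neq0$ small, provided that $[u,p_{23}]\notin[e,Z]$. The roots of height $23$ are $22454321$ and $23354321$, so $[u,p_{23}]$ is a non-zero root vector for $10111000$. Suppose it equals $[e,v]$, with $v\in Z$ of height $3$. The roots $00000111$ and $01110000$ are positive on $y$, so they do not appear in $v$. The coefficients of $[e,v]$ at
\[
00001111,\quad 00011110,\quad 00111100,\quad 11110000
\]
vanish. This shows in turn that $00001110$, $00011100$, $00111000$ and $10110000$ do not appear in $v$. But then $10111000$ does not appear in $[e,v]$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Suppose $\nu\geq1$, and take a homogeneous pair $(y,\psi)$ of slope $\nu-1$. Every nilpotent orbit contains an element $N$ of the parabolic subalgebra $\fg(\leq0)$ defined by $y$. The connection $\rd+(N+\sum\psi_jz^{j+1})\,\rd z/z$ has residue $N$, and the gauge transformation $z^y$ shows that it is isoclinic of slope $\nu$. Thus $\cC_\nu=\{1\}$.

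Now let $\nu<1$. For classical groups, apply Theorem \ref{t:graded} and Proposition \ref{p:classical}. For exceptional groups there are two cases. We use the standard lists of roots \cite{Bou}, of nilpotent orbits \cite[\S8.4]{CM}, and of closure relations \cite{Spa,FJLS}.

\emph{The slopes in \S\ref{ss:tableA}.} The table records the dominant conjugate of $mx$. For elliptic $m$, these are the Kac coordinates listed in \cite[\S7]{RLYG}; see also \cite[\S9]{Spr}. The non-elliptic cases are $m=8,4$ in $E_6$ and $m=9,7$ in $E_7$, where $\fm$ has type $D_5$, $D_4$, $E_6$, $A_6$ respectively. The same lists, applied to $\fm$, show that $2mx$ is the neutral element of an $\mathfrak{sl}_2$-triple of type $D_5$, $D_4(a_1)$, $E_6(a_1)$, $A_6$.

In every case the highest root takes the value $m-1$ on $mx$. Thus $\fg(1)=0$, and $\cC_\nu$ is the class of a generic $a\in\fg(\nu)$. If $d=1$, this is the even class with weighted Dynkin diagram $2mx$. In general, let
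\[
\Phi_d=\{\alpha\in\Phi\mid \alpha(mx)\in d\bZ\}
\]
be the root system of $\bigoplus_{k\in\bZ}\fg(k\nu)$. By \eqref{eq:onto}, $a$ is a Richardson element of this reductive subalgebra for the Levi subalgebra $\fg(0)$. The table lists $\Phi_d$ and the type of the Richardson class.

Among the subsystems that underlie these types, only $3A_1\subset E_7$ and $4A_1\subset E_8$ have two conjugacy classes \cite{Dyn}. In all other cases the type is therefore the Bala--Carter label of $a$ in $\fg$. In $E_7$, the class $(3A_1)''$ is excluded by Lemma \ref{l:lower}, since it has dimension $54$ and $\delta\geq56$ at the slopes concerned. In $E_8$, the subsystem $4A_1$ that is not of Levi type gives the class $A_2$, of height $4$. It is excluded because the slopes concerned exceed $1/2$, so that $(\ad a)^4=0$.

\emph{The slopes in \S\ref{ss:tableB}.} For each of these, the table gives a set $J$ to which Lemma \ref{l:upper} applies. Let $\cC_J$ be the class of $e_J$. By Proposition \ref{p:degenerate}, $\overline{\cC_J}$ contains an admissible element. On the other hand, the only classes of dimension at least $\delta$ that are not $\geq\cC_J$ are the following.
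\[
\begin{array}{|c|c|cccccc|}
\hline
G&F_4&\multicolumn{6}{c|}{E_8}\\ \hline
\nu&1/3&1/3&1/4&1/4&1/5&1/8&1/8\\
\text{class}&B_2&D_4&A_4+A_1&D_5(a_1)&D_5&E_6(a_1)+A_1&E_7(a_3)\\
\text{dimension}&\delta&\delta&\delta&\delta+2&\delta&\delta&\delta+2\\
\text{height}&6&10&8&10&14&16&18\\ \hline
\end{array}
\]
Each of them violates the height bound in Lemma \ref{l:lower}. So $\cC_J$ is the smallest admissible class, and $\cC_\nu=\cC_J$ by Theorem \ref{t:graded}. \qed

\subsection{Explicit realisation}
For $\nu<1$, every class $\cC\geq\cC_\nu$ is realised by a connection of the form \eqref{eq:connection}. When $\fg(1)=0$, the minimal class is realised by $\rd+(a+zb)\,\rd z/z$ for generic $a\in\fg(\nu)$ and $b\in\fg(\nu-1)$. For $m=h$, these are the connections of \cite{FG,KS}. In that case $Z_G(x)=T$, so $\cC_{d/h}$ is the class of any sum of non-zero root vectors over the roots of height $d$. This statement was conjectured by Sage and verified type by type in \cite{KW}; the present proof is uniform.

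\newpage
\appendix
\section{{}}

\subsection{Minimal classes when $\fg(1)=0$}\label{ss:tableA}
If $d=1$, the middle column gives the values of the simple roots on $mx$. If $d>1$, it gives the components of $\Phi_d$ on which $x$ is non-zero. Here $X[Y]$ denotes a component of type $X$ in which the roots vanishing on $x$ have type $Y$, and $D_2$ is the pair of fork nodes in type $D$. A component without brackets contributes its regular class. The other Richardson classes are as follows \cite[\S\S7.2, 7.3, 8.4]{CM}.
{\small
\[
\begin{array}{ll@{\qquad\qquad}ll}
A_n[A_1]&A_{n-1}&D_4[A_1+D_2]&(3,3,1,1)=A_2\\
A_n[2A_1]&A_{n-2}+A_1&D_5[A_1+D_2]&(5,3,1,1)=D_4(a_1)\\
A_n[A_{n-1}]&A_1&D_5[A_2+D_2]&(3,3,3,1)=A_2+2A_1\\
A_4[A_2+A_1]&2A_1&D_6[A_2+D_2]&(5,3,3,1)=A_3+A_2\\
B_2[\tA_1]&\tA_1&D_6[2A_1+D_2]&(5,5,1,1)=A_4\\
E_6[2A_2+A_1]&D_4(a_1)&D_8[2A_1+D_2]&(9,5,1,1)=D_7(a_2)
\end{array}
\]}
{\footnotesize
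\[
\begin{array}[t]{|c|c|c|}
\multicolumn{3}{c}{F_4}\\ \hline
\nu&mx\text{ or }\Phi_d&\cC_\nu\\ \hline
1/12&1111&F_4\\
5/12&A_2+\tA_1&A_2+\tA_1\\
7/12&A_1+\tA_1&A_1+\tA_1\\
11/12&A_1&A_1\\ \hline
1/8&1101&F_4(a_1)\\
3/8&A_2+\tA_2[\tA_1]&A_2+\tA_1\\
5/8&B_2[\tA_1]&\tA_1\\
7/8&A_1&A_1\\ \hline
1/6&0101&F_4(a_2)\\
5/6&A_2[A_1]&A_1\\ \hline
1/4&0100&F_4(a_3)\\
3/4&A_2[A_1]&A_1\\ \hline
\multicolumn{3}{c}{}\\
\multicolumn{3}{c}{E_6}\\ \hline
1/12&111111&E_6\\
5/12&A_2+2A_1&A_2+2A_1\\
7/12&3A_1&3A_1\\
11/12&A_1&A_1\\ \hline
1/9&111011&E_6(a_1)\\
2/9&A_5[A_1]+A_1&A_4+A_1\\
4/9&A_3[A_1]+A_1&A_2+A_1\\
5/9&A_2[A_1]+2A_1&3A_1\\
7/9&A_2[A_1]&A_1\\
8/9&A_1&A_1\\ \hline
1/8&110101&D_5\\
3/8&A_2+A_2[A_1]+A_2[A_1]&A_2+2A_1\\
5/8&A_3[2A_1]&2A_1\\
7/8&A_1&A_1\\ \hline
1/6&100101&E_6(a_3)\\
5/6&A_2[A_1]&A_1\\ \hline
1/4&000100&D_4(a_1)\\
3/4&A_2[A_1]&A_1\\ \hline
\end{array}
\qquad
\begin{array}[t]{|c|c|c|}
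\multicolumn{3}{c}{G_2}\\ \hline
\nu&mx\text{ or }\Phi_d&\cC_\nu\\ \hline
1/6&11&G_2\\
5/6&A_1&A_1\\ \hline
1/3&01&G_2(a_1)\\
2/3&A_1&A_1\\ \hline
\multicolumn{3}{c}{}\\
\multicolumn{3}{c}{E_7}\\ \hline
1/18&1111111&E_7\\
5/18&A_3+A_2+A_1&A_3+A_2+A_1\\
7/18&A_2+3A_1&A_2+3A_1\\
11/18&3A_1&(3A_1)'\\
13/18&2A_1&2A_1\\
17/18&A_1&A_1\\ \hline
1/14&1110111&E_7(a_1)\\
3/14&A_5[A_1]+A_2&A_4+A_2\\
5/14&A_3[A_1]+A_2+A_1&2A_2+A_1\\
9/14&A_2[A_1]+A_1&2A_1\\
11/14&A_2[A_1]&A_1\\
13/14&A_1&A_1\\ \hline
1/9&1001010&E_6(a_1)\\
2/9&D_6[2A_1+D_2]+A_1&A_4+A_1\\
4/9&D_4[A_1+D_2]+A_1&A_2+A_1\\
5/9&A_3[2A_1]+A_2[A_1]&(3A_1)'\\
7/9&A_2[A_1]&A_1\\
8/9&A_1&A_1\\ \hline
1/7&0001010&A_6\\
2/7&D_6[A_2+D_2]&A_3+A_2\\
3/7&D_5[A_2+D_2]&A_2+2A_1\\
4/7&A_3[2A_1]+A_3[A_2]&(3A_1)'\\
5/7&A_3[2A_1]&2A_1\\
6/7&A_3[A_2]&A_1\\ \hline
1/6&0001001&E_7(a_5)\\
5/6&A_3[A_2]&A_1\\ \hline
\end{array}
\]
\[
\setlength{\arraycolsep}{3pt}
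\begin{array}[t]{|c|c|c|}
\multicolumn{3}{c}{E_8}\\ \hline
\nu&mx\text{ or }\Phi_d&\cC_\nu\\ \hline
1/30&11111111&E_8\\
7/30&A_4+A_2+A_1&A_4+A_2+A_1\\
11/30&2A_2+2A_1&2A_2+2A_1\\
13/30&A_2+3A_1&A_2+3A_1\\
17/30&4A_1&4A_1\\
19/30&3A_1&3A_1\\
23/30&2A_1&2A_1\\
29/30&A_1&A_1\\ \hline
1/24&11101111&E_8(a_1)\\
5/24&A_4+A_4[A_1]&A_4+A_3\\
7/24&A_4[A_1]+A_2+A_1&A_3+A_2+A_1\\
11/24&A_3[A_1]+2A_1&A_2+2A_1\\
13/24&A_2[A_1]+3A_1&4A_1\\
17/24&A_2[A_1]+A_1&2A_1\\
19/24&A_2[A_1]&A_1\\
23/24&A_1&A_1\\ \hline
1/20&11101011&E_8(a_2)\\
3/20&A_8[2A_1]&A_6+A_1\\
7/20&A_4[2A_1]+A_2+A_1&2A_2+2A_1\\
9/20&A_3[A_1]+A_2[A_1]+A_1&A_2+2A_1\\
11/20&A_3[2A_1]+2A_1&4A_1\\
13/20&A_2[A_1]+A_2[A_1]&2A_1\\
17/20&A_2[A_1]&A_1\\
19/20&A_1&A_1\\ \hline
\end{array}
\quad
\begin{array}[t]{|c|c|c|}
\multicolumn{3}{c}{E_8}\\ \hline
\nu&mx\text{ or }\Phi_d&\cC_\nu\\ \hline
1/15&10010101&E_8(a_4)\\
2/15&D_8[2A_1+D_2]&D_7(a_2)\\
4/15&D_5[A_1+D_2]+A_3[A_1]&D_4(a_1)+A_2\\
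7/15&D_4[A_1+D_2]+A_2[A_1]&A_2+A_1\\
8/15&A_3[2A_1]+A_2[A_1]+A_1&4A_1\\
11/15&A_3[2A_1]&2A_1\\
13/15&A_2[A_1]&A_1\\
14/15&A_1&A_1\\ \hline
1/12&10010010&E_8(a_5)\\
5/12&D_5[A_2+D_2]+A_2[A_1]&A_2+3A_1\\
7/12&A_4[A_2+A_1]+A_2[A_1]&3A_1\\
11/12&A_2[A_1]&A_1\\ \hline
1/10&00010010&E_8(a_6)\\
3/10&E_6[2A_2+A_1]+A_2[A_1]&D_4(a_1)+A_1\\
7/10&A_4[A_2+A_1]&2A_1\\
9/10&A_2[A_1]&A_1\\ \hline
1/6&00001000&E_8(a_7)\\
5/6&A_4[A_3]&A_1\\ \hline
\end{array}
\]}

\subsection{Minimal classes for the remaining slopes}\label{ss:tableB}
We apply Lemma \ref{l:upper}(1) with the following roots.
{\small
\[
\begin{array}{ll}
G_2:&10,\ 32\\
F_4:&1000,\ 1121,\ 1231,\ 2342\\
E_6:&010000,\ 111110,\ 112210,\ \{112211,\,111221\},\ 122321\\
E_7:&0100000,\ 1111100,\ 1111111,\ \{1122210,\,1122111,\,1112211,\,0112221\},\\
&1122221,\ 1223221,\ 2234321\\
E_8:&01000000,\ 11111110,\ 11222210,\ 12232210,\ 22343210,\ 12343321,\ 22454321,\ 23465432
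\end{array}
\]}%
For $\nu=1/8$ in $E_8$, replace $11111110$ by $10111111$. The braces occur at the two heights that are not prime to $h$. They contain all roots of that height, and $\hgt_J$ is constant on them for each $J$ concerned. The table lists the exponents $k\equiv-1\pmod m$ and the values of $\hgt_J$ on the chosen roots of these heights. Each value exceeds $(1-\nu)k$.
{\footnotesize
\[
\begin{array}{|c|c|c|c|l|l|l|}
\hline
G&\nu&\cC_\nu&\delta&J&k&\hgt_J\\ \hline
G_2&1/2&\tA_1&8&1&1,5&1,3\\ \hline
F_4&1/3&\tA_2+A_1&36&1,3,4&5,11&4,8\\
&2/3&\tA_1&20&3&5,11&2,4\\
&1/2&A_1+\tA_1&28&1,3&1,5,7,11&1,3,4,6\\ \hline
E_6&1/3&2A_2+A_1&54&1,2,3,5,6&5,8,11&4,6,8\\
&2/3&2A_1&30&3,5&5,8,11&2,3,4\\
&1/2&3A_1&40&2,3,5&1,5,7,11&1,3,4,6\\ \hline
E_7&1/3&2A_2+A_1&90&1,2,3,5,6&5,11,17&4,8,12\\
&2/3&2A_1&48&3,5&5,11,17&2,4,6\\
&1/2&4A_1&70&2,3,5,7&\text{all exponents}&(k+1)/2\\ \hline
E_8&1/8&A_7&218&1,3,4,5,6,7,8&7,23&7,21\\
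&3/8&2A_2+A_1&158&1,2,3,5,6&7,23&5,15\\
&5/8&3A_1&98&2,3,5&7,23&3,10\\
&7/8&A_1&38&4&7,23&1,5\\
&1/5&A_4+A_3&200&1,2,3,4,6,7,8&19,29&16,24\\
&2/5&A_2+3A_1&152&2,3,5,6,8&19,29&12,18\\
&3/5&3A_1&104&2,3,5&19,29&8,12\\
&4/5&A_1&56&4&19,29&4,6\\
&1/4&2A_3&188&2,3,4,6,7,8&\multicolumn{2}{c|}{\text{Lemma \ref{l:upper}(2)}}\\
&3/4&2A_1&68&4,6&7,11,19,23&2,4,7,8\\
&1/3&2A_2+2A_1&168&1,2,3,5,6,8&11,17,23,29&8,12,16,20\\
&2/3&2A_1&88&4,6&11,17,23,29&4,6,8,10\\
&1/2&4A_1&128&2,3,5,7&\text{all exponents}&(k+1)/2\\ \hline
\end{array}
\]}%
The classes in \S\ref{ss:tableA} and \S\ref{ss:tableB} agree with those listed in \cite{KW}.

\subsection{An example}
The entries of \S\ref{ss:tableA} are read from the list of roots as follows. Call $\alpha(mx)$ the degree of $\alpha$. A base of $\Phi_d$ consists of the simple roots of degree $0$, together with the roots of degree $d$ from which no simple root of degree $0$ can be subtracted. No higher degrees occur in the base, by \eqref{eq:onto}.

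Take $G=E_8$ and $\nu=7/24$. The degree of $\alpha$ is $\hgt(\alpha)-c_4$, and $\alpha_4$ is the only simple root of degree $0$. There are eight roots of degree $7$, of which two are obtained from others by adding $\alpha_4$. The remaining six, together with $\alpha_4$, form three chains:
\[
(01122210,\ 11111111,\ \alpha_4,\ 11222100),\qquad(11221110,\ 01122111),\qquad(11122110).
\]
Thus $\Phi_7=A_4[A_1]+A_2+A_1$. The Richardson class in the first factor has Jordan type $(4,1)$, so $\cC_{7/24}=A_3+A_2+A_1$.

\end{document}
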